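\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hyp}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[WKB analysis without conditions at infinity]{WKB analysis for the Gross--Pitaevskii equation without boundary conditions at infinity}
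\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the point-wise WKB approximation for the semi-classical Gross--Pitaevskii equation on $\R^n$, for bounded amplitudes with no prescribed behavior at infinity. The amplitude lies in the uniformly local Sobolev space $H^s_{\ul}$, with $s>\max(n,n/2+1)$. The potential and the initial phase are general sub-quadratic functions, and the approximation holds during the whole life-span of the Lipschitz solution to the limit system. For $n\ge2$, the assumptions on the amplitude are optimal: the result is false for $s=n$, and boundedness cannot be replaced by any rate of growth. We also find the regularity threshold for the intermediate situations between Zhidkov spaces and uniformly local spaces.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the behavior, as $\eps\to0$, of the solution to
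\begin{align}
 i\eps\p_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps&=Vu^\eps+f(|u^\eps|^2)u^\eps,\quad x\in\R^n,\ n\ge1,\label{eq:gp}\\
 u^\eps(0,x)&=a_0^\eps(x)e^{i\phi_0(x)/\eps}.\label{eq:ci}
\end{align}
The Gross--Pitaevskii equation is the case $f(\rho)=\rho-1$. It describes a condensate or a superfluid which fills the whole space, so its natural data do not decay. We also discuss the cubic-quintic model, $f(\rho)=\rho^2+\lambda\rho$.

\subsection{Cubic nonlinearity}

The WKB approximation for \eqref{eq:gp} was justified by P.~G\'erard \cite{Gerard} for analytic data, and by E.~Grenier \cite{Grenier} in Sobolev spaces when $f'>0$. R.~Carles \cite{Carles} included sub-quadratic potentials and phases, for decaying amplitudes. Our starting point is the work of T.~Alazard and R.~Carles \cite[Theorem~1.3]{AC}. They treat the cubic nonlinearity for amplitudes which belong to all the Zhidkov spaces
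\[
 X^s=\{g\in L^\infty(\R^n)\ ;\ \nabla g\in H^{s-1}(\R^n)\},\quad s>n/2.
\]
In their result, $V$ and $\phi_0$ are exact quadratic forms, up to functions whose gradient lies in the same spaces. Nonlinearities such that $f'(0)=0$ were then considered in \cite{AC2} and by D.~Chiron and F.~Rousset \cite{CR}, whose method allows a constant state at infinity.

On $\R^n$, these results require $\nabla a_0^\eps\in L^2$. This rules out quasi-periodic or disordered backgrounds, and planar vortices of non-zero total degree. The limit system needs no such condition: it has a finite speed of propagation, and can be solved in the uniformly local spaces of T.~Kato \cite{Kato}. The Schr\"odinger group, however, is not bounded on these spaces. For fixed $\eps$ and $V=0$, the Cauchy problem with bounded data has been studied in \cite{DSS,Klaus,Zhao}, among others. In particular, J.~Zhao \cite{Zhao} proves local well-posedness in a space which contains the H\"older spaces of order larger than $n$. The existence time given by such a semilinear theory shrinks with $\eps$. To our knowledge, the WKB approximation was not known for general bounded data, even in the space $C_b^\infty$ of functions which are bounded together with all their derivatives.

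Fix a radial function $\chi\in C_c^\infty(\R^n;[0,1])$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set $\chi_R=\chi(\cdot/R)$ and
\[
 \|g\|_{H^s_{\ul}}=\sup_{y\in\R^n}\|\chi(\cdot-y)g\|_{H^s}.
\]
The only property of the cubic nonlinearity that we use is $f'>0$.

\begin{hyp}
Let $s>\max(n,n/2+1)$.
\begin{itemize}
\item $f\in C^\infty([0,\infty[;\R)$ and $f'>0$.
\item $V$ is real-valued, $V$ and $\nabla V$ are continuous on $[0,\infty[\times\R^n$, and $\nabla^2V(t)$ is bounded in $H^{s-1}_{\ul}$ on bounded time intervals.
\item $\phi_0$ is real-valued, and $\nabla^2\phi_0\in H^{s-1}_{\ul}$.
\item $(a_0^\eps)_{0<\eps\le1}$ is bounded in $H^s_{\ul}$, and there are $a_0,a_1\in H^s_{\ul}$ such that
\[
 \delta^\eps:=\eps^{-1}\|a_0^\eps-a_0-\eps a_1\|_{H^s_{\ul}}\to0\quad\text{as }\eps\to0.
\]
\end{itemize}
\end{hyp}

The amplitudes are complex-valued, and may vanish. The limit system is
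\begin{equation}\label{eq:lim}
\left\{\begin{aligned}
 \p_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi&=0\quad;\quad a_{|t=0}=a_0,\\
 \p_t\phi+\tfrac12|\nabla\phi|^2+V+f(|a|^2)&=0\quad;\quad\phi_{|t=0}=\phi_0,
\end{aligned}\right.
\end{equation}
so that $(|a|^2,\nabla\phi)$ solves the compressible Euler equations. We call $(a,\phi)$ a \emph{Lipschitz solution} on $[0,T]$ if $(a,\nabla\phi)$ is locally Lipschitz in $(t,x)$, and $a$, $\nabla a$, $\nabla^2\phi$ are bounded on $[0,T]\times\R^n$.

\begin{lemma}\label{lem:euler}
There exists $T_*\in]0,\infty]$ such that \eqref{eq:lim} has a Lipschitz solution on $[0,T]$ if and only if $T<T_*$. This solution is unique.
\end{lemma}

We say that $u$ is an \emph{admissible solution} of \eqref{eq:gp} on $[0,T]$ if it is a distributional solution in $L^\infty([0,T]\times\R^n)\cap C([0,T];\mathcal D')$ and if, for some $A\ge1$,
\begin{equation}\label{eq:adm}
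 \sup_{0\le t\le T}\ \sup_{R\ge1}\int_{|\xi|\ge AR}\big|\widehat{\chi_Ru}(t,\xi)\big|^2d\xi<\infty.
\end{equation}
This is a condition on the region $|\xi|\gg|x|$ of phase space only. It holds for functions in $L^\infty([0,T];H^{n/2}_{\ul})$, and it is stable under addition of a function in $L^\infty([0,T];L^2)$.

\begin{theorem}\label{theo:main}
Under the above assumptions, let $0<T<T_*$. There exists $\eps_0>0$ such that for $\eps\in]0,\eps_0]$, \eqref{eq:gp}--\eqref{eq:ci} has a unique admissible solution $u^\eps$ on $[0,T]$. If $T$ is small enough, one can take $\eps_0=1$. Let $\phi^{(1)}$ be the bounded real-valued function defined by the linear system \eqref{eq:corr}. For every $\theta\in]0,1]$ such that $2\theta<s-1-n/2$, there exists $C$ independent of $\eps$ such that
\begin{equation}\label{eq:wkb}
 \left\|u^\eps-ae^{i\phi^{(1)}}e^{i\phi/\eps}\right\|_{L^\infty([0,T]\times\R^n)}\le C\left(\eps^\theta+\delta^\eps\right).
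\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~1.3]{AC} imply ours for every $s$. In that case $u^\eps$ is smooth (Remark~\ref{rem:smooth}). The rate $\cO(\eps)$, obtained in \cite{AC} when $\delta^\eps=\cO(\eps)$, holds here as soon as $s>n/2+3$. For smaller $s$, we do not claim that the exponent $\theta$ is optimal.
\end{remark}

\begin{remark}
In \cite{AC}, uniqueness is stated in $C^\infty\cap L^\infty$, and derived from an $L^2$ estimate on the difference of two solutions. That estimate applies when the difference belongs to $L^\infty([0,T];L^2)$, a case which is covered by \eqref{eq:adm}. We leave open whether boundedness alone implies uniqueness.
\end{remark}

The condition $s>n/2+1$ is needed in Lemma~\ref{lem:euler}, since otherwise $a_0$ may fail to be Lipschitz. When $n\ge2$, our assumption reads $s>n$. Neither this condition nor the boundedness of the amplitude can be relaxed:

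\begin{theorem}[Optimality]\label{theo:sharp}
Let $f(\rho)=\rho-1$ and $V=\phi_0=0$.
\begin{enumerate}
\item Let $n\ge1$. There exists $a_0\in C^\infty\cap H^n_{\ul}$, with $a_0-1$ arbitrarily small in $C^n_b\cap H^{n/2}$, such that whatever $\eps\in]0,1]$ and $T>0$, \eqref{eq:gp} has no admissible solution on $[0,T]$ with initial value $a_0$.
\item Let $n\ge2$, and let $\omega:\R^n\to[1,\infty[$ tend to infinity as $|x|\to\infty$. There exists $a_0$, with $\nabla a_0\in C_b^\infty$ and $|a_0|\le\omega$, such that whatever $T>0$, \eqref{eq:lim} has no solution for which $(a,\nabla\phi)$ is locally Lipschitz and $\nabla a$ is bounded on $[0,T]\times\R^n$.
\end{enumerate}
\end{theorem}

The first point relies on the dispersive focusing of chirped data, a mechanism studied in \cite{BS,BPSS}; see also \cite{Alex}.

The gap between $n/2+1$ and $n$ reflects the amount of high frequencies which can come from far away. To measure it, let $S_j=\chi(2^{-j}D)$, $P_0=S_0$, and $P_j=S_j-S_{j-1}$ for $j\ge1$. For $d\in[0,n]$, set
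\[
 |g|_R=\sup_{y\in\R^n}\|g\|_{L^2(B(y,R))},\qquad
 \|g\|_{Y^s_d}=\sup_{j\ge0}\ \sup_{1\le R\le2^j}2^{js}R^{-d/2}|P_jg|_R.
\]
Then $X^s+C_b^\infty\subset Y^s_0$ and $H^s_{\ul}\subset Y^s_n$. Theorem~\ref{theo:main} follows from the case $d=n$ of the next result.

\begin{theorem}\label{theo:d}
Let $d\in[0,n]$. Lemma~\ref{lem:euler} and Theorem~\ref{theo:main} remain true if, in the assumptions, $H^s_{\ul}$ and $H^{s-1}_{\ul}$ are replaced by $Y^s_d$ and $Y^{s-1}_d$, and the condition on $s$ is replaced by
\begin{equation}\label{eq:sd}
 s>\frac n2+\max\Big(1,\frac d2\Big).
\end{equation}
\end{theorem}

The condition \eqref{eq:sd} is optimal for every $d$ (Remark~\ref{rem:d}).

\subsection{Cubic-quintic nonlinearity}

It is enough to have $f'>0$ at the densities which actually occur.

\begin{corollary}\label{cor:cq}
In the assumptions, require $f'>0$ only on an interval $I$, relatively open in $[0,\infty[$, which contains the closure of the range of $|a_0|^2$. Then for some $T>0$, \eqref{eq:lim} has a Lipschitz solution on $[0,T]$ such that $|a|^2$ stays in a compact subset of $I$. For any such $T$, and $\eps$ small enough, \eqref{eq:gp}--\eqref{eq:ci} has a unique admissible solution on $[0,T]$, and \eqref{eq:wkb} holds.
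\end{corollary}

For $f(\rho)=\rho^2+\lambda\rho$, this applies if $\lambda>0$, or if $\inf|a_0|^2>|\lambda|/2$. The corresponding result of \cite{AC} assumes Zhidkov data, $V=0$, and a bounded $\nabla\phi_0$.

\subsection{Structure of the paper}

In \S\ref{sec:lin}, we estimate the linearization of Grenier's system, uniformly in $\eps$. A wave of frequency $2^j$ is measured in $L^2$ on balls of radius $\max(1,\eps2^j)$ which follow the flow. The idea of adapting the radius to the group velocity is taken from \cite{Zhao}; our norms connect those of \cite{Kato} ($\eps=0$) with those of \cite{Zhao} ($\eps=1$). The solution is constructed in \S\ref{sec:constr}. For $s$ close to $n$, these norms do not control the gradient of the amplitude, so we use Grenier's system only for the frequencies of the data which are below $1/\eps$. The other ones are restored by a fixed point argument. The estimate \eqref{eq:wkb} and Corollary~\ref{cor:cq} are proved in \S\ref{sec:semi}, and Theorem~\ref{theo:sharp} in \S\ref{sec:sharp}.

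\section{Linear estimates}\label{sec:lin}

In this section $\eps\in[0,1]$, and all constants are independent of $\eps$. We identify $\CC$ with $\R^2$, and write $L^\infty_TE$ for $L^\infty([0,T];E)$.

\subsection{Function spaces}

For $1\le R\le R'$, a covering argument and Minkowski's inequality give
\begin{equation}\label{eq:basic}
 |g|_R\le|g|_{R'}\lesssim(R'/R)^{n/2}|g|_R,\qquad|k*g|_R\le\|k\|_{L^1}|g|_R.
\end{equation}
Hence $|\nabla g|_R\lesssim\lambda|g|_R$ if the spectrum of $g$ lies in $\{|\xi|\le\lambda\}$, and $|\nabla P_jg|_R\approx2^j|P_jg|_R$ for $j\ge1$. The kernel $k_j$ of $P_j$, or of $S_{j+1}$, satisfies $\||x|k_j\|_{L^1}\lesssim2^{-j}$ and $\sum_Q\|k_j\|_{L^2(Q)}\lesssim2^{jn/2}$, where $Q$ runs over the unit lattice cubes. Young's inequality on each cube, and the mean value theorem, yield
\begin{gather}
 \|P_jg\|_{L^\infty}\lesssim2^{jn/2}|P_jg|_1,\qquad|P_j(gh)|_R\lesssim2^{jn/2}|g|_R|h|_R,\label{eq:bern}\\
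 |[P_j,g]h|_R\lesssim2^{-j}\|\nabla g\|_{L^\infty}|h|_R.\label{eq:comm}
\end{gather}
On $B(y,1)$, the function $P_jg$ differs from $P_j(\chi_2(\cdot-y)g)$ by $\cO(2^{-jm}|g|_1)$ for every $m$. Thus $|P_jg|_1\lesssim2^{-js}\|g\|_{H^s_{\ul}}$ for $s\ge0$, and \eqref{eq:basic} gives the embedding $H^s_{\ul}\subset Y^s_n$.

For $r\in\R$, let $B^r_\eps$ be the Banach space of tempered distributions such that
\[
 \|g\|_{r,\eps}:=\sup_{j\ge0}2^{jr}|P_jg|_{R_j}<\infty,\qquad R_j:=\max(1,\eps2^j).
\]
We abbreviate $\|g\|_{r,\eps}$ to $\|g\|_r$. This quantity is log-convex in $r$, and lower semi-continuous for the convergence in $\mathcal S'$. From the above inequalities,
\begin{equation}\label{eq:emb}
 \|g\|_{r,0}\le\|g\|_{r,\eps}\lesssim\|g\|_{r+n/2,0},\qquad\|g\|_{r+1}\approx\|S_0g\|_{L^\infty}+\|\nabla g\|_r.
\end{equation}
Moreover $C_b^\infty\subset B^r_\eps\subset H^{r'}_{\rm loc}$ for $r'<r$, $B^r_\eps\subset L^\infty$ for $r>n/2$, and $Y^r_d\subset B^r_0$. The next lemma adapts classical paradifferential arguments (see \cite[Chapter~2]{BCD}, and \cite{Zhao} for related estimates).

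\begin{lemma}\label{lem:prod}
Let either $\Theta_j=P_j(gh)$ and $G=g$, or $\Theta_j=[P_j,g]\p_kh$ and $G=\nabla g$. In the second case, $g$ need not be bounded.
\begin{enumerate}
\item If $r>0$, then $2^{jr}|\Theta_j|_{R_j}\lesssim\|G\|_{L^\infty}\|h\|_r+\|h\|_{L^\infty}\|G\|_r$.
\item If $\kappa>n/2$ and $-\kappa<r\le\kappa$, then $2^{jr}|\Theta_j|_{R_j}\lesssim\|G\|_\kappa\|h\|_r$.
\item If $r>0$ and $F$ is smooth, then $\|F(g)\|_r\le C(\|g\|_{L^\infty})(1+\|g\|_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_l=P_lg$, $\tilde h_l=\sum_{|l'-l|\le3}P_{l'}h$, and $j'=\max(j-3,0)$. Inspection of the spectra shows that
\begin{equation}\label{eq:bony}
 P_j(gh)=P_j\big((S_{j'}g)\tilde h_j\big)+\sum_{j'<l\le j+2}P_j(g_lS_{j+4}h)+\sum_{l\ge j+3}P_j(g_l\tilde h_l).
\end{equation}
We estimate these terms in the norm $|\cdot|_{R_j}$. The first one is $\cO(2^{-jr}\|g\|_{L^\infty}\|h\|_r)$. In both sums $R_j\lesssim R_l$, so for $r>0$ they are $\cO(2^{-jr}\|g\|_r\|h\|_{L^\infty})$. This gives (1) for the product. Under the assumptions of (2),
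\[
 \|S_{j+4}h\|_{L^\infty}\lesssim\sum_{l\le j+4}2^{l(n/2-\kappa)}2^{l(\kappa-r)}\|h\|_r\lesssim2^{j(\kappa-r)}\|h\|_r,
\]
which takes care of the first sum. By \eqref{eq:bern}, the second sum is bounded by
\[
 C2^{jn/2}\sum_{l\ge j+3}2^{-l(\kappa+r)}\|g\|_\kappa\|h\|_r\lesssim2^{-jr}\|g\|_\kappa\|h\|_r.
\]

For the commutator, write
\[
 [P_j,g]\p_kh=[P_j,S_{j'}g]\p_k\tilde h_j-(g-S_{j'}g)\p_kP_jh+P_j\big((g-S_{j'}g)\p_kh\big).
\]
By \eqref{eq:comm} and the bound $\|g-S_{j'}g\|_{L^\infty}\lesssim2^{-j}\|\nabla g\|_{L^\infty}$, the first two terms are $\cO(2^{-jr}\|\nabla g\|_{L^\infty}\|h\|_r)$. The third one consists of the two sums in \eqref{eq:bony}, with $\p_kh$ in place of $h$. In the term of index $l$, the derivative costs at most $C2^l$, while $|g_l|_R\lesssim2^{-l}|P_l\nabla g|_R$ since $l\ge1$. The previous estimates therefore apply.

For (3), write $F(g)=F(S_0g)+\sum_{l\ge1}F_lg_l$, where $F_l=\int_0^1F'(S_{l-1}g+\lambda g_l)d\lambda$. With constants depending on $\|g\|_{L^\infty}$, the first term is bounded in $C_b^\infty$, and $\|\nabla^mF_l\|_{L^\infty}\lesssim2^{lm}$ for all $m$. Hence $|P_j(F_lg_l)|_{R_j}$ is bounded by $C|g_l|_{R_l}$ if $l\ge j$, and, in view of \eqref{eq:basic}, by $C2^{(l-j)(m-n/2)}|g_l|_{R_l}$ if $l<j$. Choose $m>r+n/2$ and sum over $l$.
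\end{proof}

In particular, $B^\kappa_\eps$ is an algebra for $\kappa>n/2$, and multiplication by a $C_b^\infty$ function is bounded on every $B^r_\eps$.

\subsection{A local energy estimate}

Let $v$, $b$, $\gamma$ be continuous on $[0,T]\times\R^n$, with values in $\R^n$, $\CC$, $]0,\infty[$ respectively, and let $\gamma$ be locally Lipschitz. Set $D_t=\p_t+v\cdot\nabla$ and, for $W=(\alpha,z)$ with values in $\CC\times\R^n$,
\[
 \cH W=\Big(D_t\alpha+\frac b2\DIV z-i\frac\eps2\Delta\alpha\,,\ D_tz+2\gamma\RE(\overline b\nabla\alpha)\Big).
\]

\begin{lemma}\label{lem:energy}
Suppose that $1/m\le\gamma\le m$ and $|b|+|\nabla b|+|\nabla v|+|D_t\gamma|\le K$. Let $R\ge1$, and let $W$ be bounded and locally Lipschitz. If $\eps>0$, suppose that the spectrum of $\alpha(t)$ lies in $\{|\xi|\le2R/\eps\}$. Then
\[
 |W(t)|_R^2\le C_m|W(0)|_R^2+C_{m,K}\int_0^t\big(|W|_R^2+|\cH W|_R^2\big)dt'.
\]
\end{lemma}

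\begin{proof}
The density $e=|\alpha|^2+|z|^2/(4\gamma)$ satisfies
\[
 \big|D_te+\DIV\big(\RE(\overline b\alpha)z+\eps\IM(\overline\alpha\nabla\alpha)\big)\big|\le C_{m,K}\big(|W|^2+|\cH W|^2\big).
\]
Let $\dot X=v(t,X)$, and set $\zeta(t,x)=\chi_R(x-X(t))$. Then $|\nabla\zeta|\lesssim1/R$, and $D_t\zeta=(v(t,x)-v(t,X(t)))\cdot\nabla\zeta$ is $\cO(K)$. Integrating by parts, we find
\[
 \frac d{dt}\int\zeta e\,dx\le C_{m,K}\Big(|W|_{2R}^2+|\cH W|_{2R}^2+\frac\eps R|\alpha|_{2R}|\nabla\alpha|_{2R}\Big).
\]
The last term is $\cO(|\alpha|_{2R}^2)$ by the spectral assumption. Integrate in time and use \eqref{eq:basic}. Since $X(t)$ can be any point of $\R^n$, the lemma follows.
\end{proof}

Let now $W$ and $\cH W$ belong to $L^\infty_TB^r_\eps$, with coefficients to which Lemma~\ref{lem:prod} applies. Then $P_jW$ is bounded and smooth in $x$, and the identity $\cH P_jW=P_j\cH W-[P_j,\cH]W$ shows that it is locally Lipschitz in time. Lemma~\ref{lem:energy} with $R=R_j$ gives
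\begin{equation}\label{eq:dyadic}
\begin{aligned}
 \|W(t)\|_r^2\le{}&C_m\|W(0)\|_r^2\\
 &+C_{m,K}\int_0^t\Big(\|W\|_r^2+\|\cH W\|_r^2+\sup_j4^{jr}\big|[P_j,\cH]W\big|_{R_j}^2\Big)dt'.
\end{aligned}
\end{equation}
Here $[P_j,\cH]$ is made of terms $[P_j,g]\p_k$, where $g$ is a component of $v$, $b$ or $\gamma b$.

\subsection{The linearized system}

Let $E^r_\eps=B^r_\eps\times B^{r+1}_\eps$. For $Z=(\alpha,\varphi)$ with values in $\CC\times\R$, set
\[
 \cL^\eps_{v,b,\gamma}Z=\Big(D_t\alpha+\frac\alpha2\DIV v+\nabla b\cdot\nabla\varphi+\frac b2\Delta\varphi-i\frac\eps2\Delta\alpha\,,\ D_t\varphi+2\gamma\RE(\overline b\alpha)\Big).
\]

\begin{proposition}\label{prop:lin}
Let $\kappa>n/2$ and $-\kappa<r\le\kappa$. Suppose that on $[0,T]$,
\[
 \|\nabla v\|_\kappa+\|b\|_{\kappa+1}+\|\gamma\|_{\kappa+1}+\|1/\gamma\|_{L^\infty}+\|D_t\gamma\|_{L^\infty}\le M.
\]
For $Z_0\in E^r_\eps$ and $F\in L^\infty_TE^r_\eps$, the problem $\cL^\eps_{v,b,\gamma}Z=F$, $Z(0)=Z_0$, has a unique solution in $L^\infty_TE^r_\eps$. It satisfies
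\[
 \|Z\|_{L^\infty_TE^r_\eps}\le C(M,T)\big(\|Z_0\|_{E^r_\eps}+\sqrt T\,\|F\|_{L^\infty_TE^r_\eps}\big),
\]
where $C(M,T)$ is non-decreasing in $T$.
\end{proposition}

\begin{proof}
Let $Z\in L^\infty_TE^r_\eps$ be a solution, $F=(F_1,F_2)$ and $W=(\alpha,\nabla\varphi)$. Then $\cH W-(F_1,\nabla F_2)$ is a sum of products of a component of $W$ with a component of $\nabla v$, $\nabla b$ or $\nabla(\gamma b)$. By Lemma~\ref{lem:prod}~(2), the integrand in \eqref{eq:dyadic} is $\cO(\|W\|_r^2+\|F\|_{E^r_\eps}^2)$, and Gronwall's lemma gives the desired bound for $\|W\|_r$. Next,
\[
 D_tS_0\varphi=S_0\big(F_2-2\gamma\RE(\overline b\alpha)\big)-[S_0,v]\cdot\nabla\varphi
\]
is $\cO(\|W\|_r+\|F\|_{E^r_\eps})$ in $L^\infty$. Integration along the trajectories of $v$ bounds $\|S_0\varphi\|_{L^\infty}$. With \eqref{eq:emb}, this proves the estimate, hence uniqueness.

For existence, let $L$ be a large integer. Set $\hat v=\chi_{2L}v$ and $\hat\gamma=1+\chi_L(\gamma-1)$, and consider the coefficients $(v^L,b^L,\gamma^L)=S_L(\hat v,b,\hat\gamma)$. We claim that they satisfy the hypothesis uniformly in $L$. Indeed $|v|\lesssim1+|x|$, so $\nabla(\chi_{2L}S_0v)$ is bounded in $C_b^\infty$, while $\chi_{2L}(1-S_0)v$ is bounded in $B^{\kappa+1}_\eps$. Since $\hat v=v$ on the support of $\chi_L$,
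\[
 (\p_t+v^L\cdot\nabla)\gamma^L=S_L\big(\chi_LD_t\gamma+(\gamma-1)v\cdot\nabla\chi_L\big)+[\hat v,S_L]\cdot\nabla\hat\gamma+(v^L-\hat v)\cdot\nabla\gamma^L,
\]
which is uniformly bounded. Finally, $\gamma^L-\hat\gamma\to0$ uniformly, so $\gamma^L$ is bounded from below.

With these coefficients and the data $\chi_LS_LZ_0$, $\chi_LS_LF$, the equations for $(\alpha,\nabla\varphi,\varphi)$ form a linear symmetrizable hyperbolic system with coefficients in $L^\infty_TC_b^\infty$. It is perturbed by a skew-symmetric operator with constant coefficients, which commutes with the symmetrizer. The usual energy method provides a solution $Z^L\in C([0,T];H^\infty)$. By the first part of the proof, $Z^L$ is bounded in $L^\infty_TE^r_\eps$. Using the equation and Ascoli's theorem, we extract a subsequence which converges in $C([0,T];H^{r'}_{\rm loc}\times H^{r'+1}_{\rm loc})$ for all $r'<r$. The coefficients converge in $L^\infty_TH^{\kappa'+1}_{\rm loc}$ for all $\kappa'<\kappa$. Since we can take $\kappa'+r'>0$, all the products pass to the limit.
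\end{proof}

\section{Construction of the solution}\label{sec:constr}

In this section and the next one, we work under the assumptions of Theorem~\ref{theo:d}.

\subsection{Phase-amplitude representation}

For $\eps\in[0,1]$, and a real potential $\cV$ such that $\cV$ and $\nabla\cV$ are continuous, consider the system of \cite{Grenier}:
\begin{equation}\label{eq:gren}
\left\{\begin{aligned}
 \p_tb+\nabla\Phi\cdot\nabla b+\tfrac12b\Delta\Phi&=i\tfrac\eps2\Delta b,\\
 \p_t\Phi+\tfrac12|\nabla\Phi|^2+\cV+f(|b|^2)&=0.
\end{aligned}\right.
\end{equation}
With $v=\nabla\Phi$, $\gamma=f'(|b|^2)$ and $U=(b,v)$, it implies
\begin{equation}\label{eq:hyp}
 \cH U=(0,-\nabla\cV).
\end{equation}
We do not subtract an eikonal phase from $\Phi$. The velocity $v$ may be unbounded, and only its gradient is estimated. Set
\begin{align*}
 N(U)&=\|b\|_{L^\infty}+\|\nabla U\|_{s-1,\eps}+\eps\|\nabla U\|_{s,\eps},\\
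 N_\infty(U)&=\|b\|_{L^\infty}+\|\nabla U\|_{L^\infty}+\eps\|\Delta b\|_{L^\infty}\lesssim N(U),
\end{align*}
where the terms with a factor $\eps$ are omitted when $\eps=0$.

\begin{proposition}\label{prop:gren}
Suppose that $N(U(0))\le M$, and that $\|\nabla^2\cV\|_{s-1,\eps}+\eps\|\nabla^2\cV\|_{s,\eps}\le M$ on $[0,T]$.
\begin{enumerate}
\item If a solution on $[0,T']\subset[0,T]$ is such that $N(U)$ is bounded and $N_\infty(U)\le K$, then $N(U)\le C(M,K,T)$ on $[0,T']$.
\item There exist $\tau=\tau(M)>0$ and a solution on $[0,\min(\tau,T)]$ such that $N(U)\le C(M)$.
\end{enumerate}
The constants do not depend on $\eps\in[0,1]$.
\end{proposition}

\begin{proof}
The first equation of \eqref{eq:gren} gives $|D_tb|+|D_t\gamma|\le C_K$. In particular,
\begin{equation}\label{eq:sup}
 \|b(t)\|_{L^\infty}\le\|b(0)\|_{L^\infty}+C_Kt.
\end{equation}
Differentiating \eqref{eq:hyp}, we see that $\cH\p_kU+(0,\nabla\p_k\cV)$ is made of products $\p_kg\,\p_lU$, where $g$ is a component of $v$, $b$ or $\gamma b$. For such a $g$ and $r>0$, we have $\|\nabla g\|_{L^\infty}\le C_K$, and $\|\nabla g\|_r\le C_K(1+\|\nabla U\|_r)$ by Lemma~\ref{lem:prod}~(3). Apply \eqref{eq:dyadic} to $W=\p_kU$, and use Lemma~\ref{lem:prod}~(1) for the products and the commutators. For $r=s-1$, and also for $r=s$ if $\eps>0$, we get
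\begin{equation}\label{eq:tame}
 \|\nabla U(t)\|_r^2\le C_m\|\nabla U(0)\|_r^2+C_K\int_0^t\big(1+\|\nabla U\|_r^2+\|\nabla^2\cV\|_r^2\big)dt',
\end{equation}
where $m$ depends only on $\sup|b|$. Gronwall's lemma gives (1).

To prove (2), apply $\chi_LS_L$ to $b(0)$, $\Phi(0)$ and $\cV$. For $L$ large, the hypotheses hold with $M'=CM$ in place of $M$. To see this for $g=\Phi(0)$ or $g=\cV(t)$, note that $\|(1-S_0)g\|_{r+2}\lesssim\|\nabla^2g\|_r$. Note also that by Taylor's formula, $|S_0g|\lesssim ML^2$ and $|\nabla S_0g|\lesssim ML$ on $B(0,2L)$ for $L$ large, so that $\nabla^2(\chi_LS_0g)$ is $\cO(M)$ in $C_b^\infty$.

For these data, the Sobolev theory (\cite{Grenier}, \cite[Chapter~2]{Majda}) provides a solution $U^L$ of \eqref{eq:hyp}, continuous with values in $H^\infty$, which can be continued as long as $\|v^L\|_{L^\infty}+N_\infty(U^L)$ is bounded. The field $v^L$ remains a gradient. For fixed $L$, the equation for $D_tv^L$ shows that $v^L$ is bounded as long as $N_\infty(U^L)$ is.

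Let $m$ correspond to the bound $|b|\le M'+1$, and let $M''$ be large in terms of $M'$ and $C_m$. If $N(U^L)\le2M''$ on $[0,t]$, and $t\le\tau(M)$ is small enough, then \eqref{eq:sup} and \eqref{eq:tame} give $|b^L|\le M'+1$ and $N(U^L)\le M''$. By continuity, $U^L$ exists on $[0,\min(\tau,T)]$, with $N(U^L)\le M''$.

Along the trajectory $X$ of $v^L$ issued from the origin, $|\ddot X|\lesssim1+|X|$ uniformly in $L$. Hence $|v^L|\lesssim1+|x|$, and $U^L$ is locally Lipschitz in $(t,x)$, uniformly in $L$. A subsequence converges locally uniformly to a solution of \eqref{eq:hyp} with $N(U)\le M''$. We recover $\Phi$ by integrating $-\frac12|v|^2-\cV-f(|b|^2)$ in time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
Consider two Lipschitz solutions, with $U=(a,\nabla\phi)$ and $U'=(a',\nabla\phi')$. The function $\varphi=\phi-\phi'$ vanishes at $t=0$, and $(\p_t+\frac12\nabla(\phi+\phi')\cdot\nabla)\varphi$ is bounded. So $\varphi$ is bounded. Since $\nabla^2\varphi$ is bounded, so is $\nabla\varphi$. Thus $W=U-U'$ is bounded, and $|\cH W|\lesssim|W|$, where $\cH$ is associated with $U$. Lemma~\ref{lem:energy} with $\eps=0$ and $R=1$ gives $W=0$.

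Proposition~\ref{prop:gren} with $\eps=0$ gives a local solution with $N(U)$ bounded, and shows that it can be continued in this class as long as $N_\infty(U)$ is bounded. Let $T_*$ be its maximal time of existence. If $T_*<\infty$, then $N_\infty(U)$ is unbounded on $[0,T_*[$, and by uniqueness there is no Lipschitz solution on $[0,T_*]$.
\end{proof}

From now on, $T<T_*$ is fixed and $U=(a,\nabla\phi)$. We have just seen that $a\in L^\infty_TB^s_0$ and $\nabla^2\phi\in L^\infty_TB^{s-1}_0$.

\subsection{Low frequencies}

For $\eps\in]0,1]$, define the integer $J\ge0$ by $2^J\le1/\eps<2^{J+1}$, and write $g^\sharp=(1-S_J)g$. Since $R_j\le2$ for $j\le J+1$,
\begin{equation}\label{eq:low}
 \|S_Jg\|_{r,\eps}+\eps\|S_Jg\|_{r+1,\eps}\lesssim\|g\|_{r,0}.
\end{equation}
Since $g^\sharp=\sum_{j>J}P_jg$, we also have
\begin{equation}\label{eq:trunc}
 \|(a_0^\eps)^\sharp\|_{s-2,0}+\|\phi_0^\sharp\|_{s-1,0}+\|V^\sharp\|_{L^\infty_TB^{s-1}_0}\lesssim\eps^2.
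\end{equation}

\begin{proposition}\label{prop:low}
If $\eps$ is small enough, or if $T$ is small enough and $\eps\in]0,1]$, then \eqref{eq:gren}, with $\cV=S_JV$ and data $(S_Ja_0^\eps,S_J\phi_0)$, has a solution $(a^\eps,\phi^\eps)$ on $[0,T]$. With $U^\eps=(a^\eps,\nabla\phi^\eps)$ and $Z^\eps=(a^\eps-a,\phi^\eps-\phi)$, we have $N(U^\eps)\lesssim1$ and
\begin{equation}\label{eq:diff}
 \|Z^\eps\|_{L^\infty_TE_0^{s-\sigma}}\lesssim\eps^{\sigma/2},\qquad0\le\sigma\le2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:low}, the hypotheses of Proposition~\ref{prop:gren} hold with some $M$ independent of $\eps$.

We first prove \eqref{eq:diff} on any interval $[0,T']\subset[0,T]$ on which a solution exists with $N(U^\eps)\le M_2$, with a constant depending on $M_2$. Set
\[
 v=\frac{\nabla\phi+\nabla\phi^\eps}2,\quad b=\frac{a+a^\eps}2,\quad\gamma=\int_0^1f'\big((1-\lambda)|a|^2+\lambda|a^\eps|^2\big)d\lambda.
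\]
Subtracting the two systems, we obtain the exact identity
\begin{equation}\label{eq:mid}
 \cL^0_{v,b,\gamma}Z^\eps=\Big(i\frac\eps2\Delta a^\eps,V^\sharp\Big).
\end{equation}
Integration of the second component along the trajectories of $v$ shows that $\phi^\eps-\phi$ is uniformly bounded. Hence $Z^\eps$ is bounded in $E^s_0$, which is \eqref{eq:diff} for $\sigma=0$. In particular, $v-\nabla\phi$ and $v-\nabla\phi^\eps$ are bounded, so $D_ta$, $D_ta^\eps$ and $D_t\gamma$ are bounded. We can then apply Proposition~\ref{prop:lin} to \eqref{eq:mid} in the spaces $E^r_0$, with $\kappa=s-1$ and $r=s-2$; note that $r>-\kappa$ because $s>3/2$. By \eqref{eq:trunc} and the assumption on $a_0^\eps$, the initial value and the source are $\cO(\eps)$ in $E^{s-2}_0$. This gives \eqref{eq:diff} for $\sigma=2$. The other values follow by interpolation.

Fix $\sigma\in]0,1]$ with $s-\sigma>n/2+1$. On $[0,T']$, we have $\|U^\eps-U\|_{W^{1,\infty}}\lesssim\eps^{\sigma/2}$ and, by interpolation again, $\eps\|\Delta a^\eps\|_{L^\infty}\lesssim\eps\|\nabla U^\eps\|_{s-\sigma}\lesssim\eps^\sigma$. Therefore
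\begin{equation}\label{eq:boot}
 N_\infty(U^\eps)\le K_0+C(M_2)\eps^{\sigma/2},\qquad K_0:=\sup_{[0,T]}\big(\|a\|_{L^\infty}+\|\nabla U\|_{L^\infty}\big).
\end{equation}

If $T\le\tau(M)$, the proposition follows from Proposition~\ref{prop:gren}~(2). In general, let $M_1\ge M$ be the bound given by Proposition~\ref{prop:gren}~(1) for $K=K_0+1$. Let $\tau$ and $M_2\ge M_1$ be the time and the bound given by Proposition~\ref{prop:gren}~(2) for data of size $M_1$. Suppose that $C(M_2)\eps^{\sigma/2}\le1$. A solution with $N(U^\eps)\le M_1$ on $[0,t]$ extends to $[0,\min(t+\tau,T)]$, with $N(U^\eps)\le M_2$. By \eqref{eq:boot} and the choice of $M_1$, we have in fact $N(U^\eps)\le M_1$ there. The time $T$ is reached in finitely many steps.
\end{proof}

\subsection{High frequencies}

By \eqref{eq:sd}, we can fix $\kappa$ such that
\[
 \frac n2<\kappa<\min\Big(s-1,s-\frac d2\Big),\qquad\text{and we set }\eta=\eps^{s-\kappa}.
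\]
Then $\eta\le\eps$ and $\eta=o(\eps)$. For $j>J$, we have $R_j=\eps2^j\in[1,2^j]$. Hence, for $k\in\{0,2\}$,
\[
 2^{jr}|P_jg|_{R_j}\lesssim\eps^{\sigma-r}R_j^{r+d/2-\sigma}\|\nabla^kg\|_{Y^{\sigma-k}_d}.
\]
The exponent of $R_j$ is non-positive if $\sigma\ge r+d/2$. Consequently
\begin{equation}\label{eq:high}
 \|(a_0^\eps)^\sharp\|_{r,\eps}+\eps^{-1}\|\phi_0^\sharp\|_{r,\eps}+\eps^{-1}\|V^\sharp\|_{L^\infty_TB^r_\eps}\lesssim\eps^{s-r},\qquad r\le\kappa.
\end{equation}
This is the only place where $d$ plays a role.

\begin{proposition}\label{prop:high}
If $\eps$ is small enough, or if $T$ is small enough and $\eps\in]0,1]$, then \eqref{eq:gp}--\eqref{eq:ci} has a solution on $[0,T]$ of the form
\[
 u^\eps=(a^\eps+w)e^{i\phi^\eps/\eps},\qquad\|w\|_{L^\infty_TB^\kappa_\eps}\lesssim\eta.
\]
\end{proposition}

Correcting an approximate WKB solution by a fixed point argument is the strategy of \cite{CR}. Here, we split $w$ into a variation of the amplitude and a variation of the phase, so that Proposition~\ref{prop:lin} supplies the linear estimate.

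\begin{proof}
Let $v=\nabla\phi^\eps$, $\gamma=f'(|a^\eps|^2)$, $\cL=\cL^\eps_{v,a^\eps,\gamma}$, and $\mathcal T=D_t+\frac12\DIV v-i\frac\eps2\Delta$. Since $N(U^\eps)\lesssim1$ and $\kappa<s-1$, Proposition~\ref{prop:lin} applies to $\cL$, uniformly in $\eps$, both for $r=\kappa$ and for $r=\kappa-1>-\kappa$. Define
\[
 Q(b,w)=f(|b+w|^2)-f(|b|^2)-2f'(|b|^2)\RE(\overline bw).
\]
By Taylor's formula and Lemma~\ref{lem:prod}, for $b,w,w'$ in a bounded subset of $B^\kappa_\eps$,
\begin{equation}\label{eq:Q}
 \|Q(b,w)-Q(b,w')\|_\kappa\lesssim(\|w\|_\kappa+\|w'\|_\kappa)\|w-w'\|_\kappa.
\end{equation}
Since $\mathcal Ta^\eps=0$, the function $u^\eps$ solves \eqref{eq:gp}--\eqref{eq:ci} if
\begin{equation}\label{eq:w}
 i\eps\mathcal Tw=(\ell+q)(a^\eps+w)\quad;\quad w(0)=w_0:=(a_0^\eps)^\sharp+a_0^\eps\big(e^{i\phi_0^\sharp/\eps}-1\big),
\end{equation}
where $\ell=2\gamma\RE(\overline{a^\eps}w)$ and $q=V^\sharp+Q(a^\eps,w)$ are real-valued.

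We look for $w$ of the form
\[
 w=\beta+\frac i\eps a^\eps\psi,\qquad\psi\text{ real-valued}.
\]
Then $\ell=2\gamma\RE(\overline{a^\eps}\beta)$ does not involve $\psi$. If $\cL(\beta,\psi)=(F_1,F_2)$, Leibniz' rule and the relation $\mathcal Ta^\eps=0$ give
\[
 \mathcal Tw=\mathcal T\beta+\nabla a^\eps\cdot\nabla\psi+\frac{a^\eps}2\Delta\psi+\frac i\eps a^\eps D_t\psi=F_1+\frac i\eps a^\eps(F_2-\ell).
\]
So \eqref{eq:w} holds as soon as $(\beta,\psi)(0)=(w_0,0)$ and
\begin{equation}\label{eq:fix}
 \cL(\beta,\psi)=F(\beta,\psi):=\Big(-\frac i\eps\big(a^\eps q^\sharp+(\ell+q)w\big)\,,\ -S_Jq\Big).
\end{equation}

We solve \eqref{eq:fix} in the norm
\[
 \cN(Z)=\|Z\|_{L^\infty_TE^\kappa_\eps}+\eps^{-1}\|Z\|_{L^\infty_TE^{\kappa-1}_\eps}.
\]
Write $[g]=\|g\|_\kappa+\eps^{-1}\|g\|_{\kappa-1}$. Lemma~\ref{lem:prod}~(2) and the definition of $J$ give
\[
 [gh]\lesssim\|g\|_\kappa[h],\qquad[q^\sharp]\lesssim\|q\|_\kappa,\qquad[q]+\|S_Jq\|_{\kappa+1}\lesssim\eps^{-1}\|q\|_\kappa.
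\]
By \eqref{eq:low} and \eqref{eq:high}, $\|a_0^\eps\|_\kappa\lesssim1$ and $[(a_0^\eps)^\sharp]+[\phi_0^\sharp/\eps]\lesssim\eta$. Since $e^{iy}-1$ is the product of $y$ with a smooth function of $y$, we infer $[w_0]\lesssim\eta$. Moreover, $\|w\|_\kappa+[\ell]\lesssim\cN(\beta,\psi)$, and
\begin{equation}\label{eq:F}
 \cN(F)\lesssim\frac1\eps\sup_{[0,T]}\Big(\|q\|_\kappa+[\ell]\,\|w\|_\kappa+\frac1\eps\|q\|_\kappa\|w\|_\kappa\Big).
\end{equation}
On the ball $\cN(\beta,\psi)\le\Lambda\eta$, \eqref{eq:high} and \eqref{eq:Q} yield $\|q\|_\kappa\le C\eps\eta+C_\Lambda\eta^2$, and the map $(\beta,\psi)\mapsto q\in L^\infty_TB^\kappa_\eps$ is Lipschitz with constant $C_\Lambda\eta$. Recall that $\eta\le\eps$. Then \eqref{eq:F}, and the same bilinear estimates applied to differences, show that on this ball
\[
 \cN(F(Z))\le C\eta+C_\Lambda\frac{\eta^2}\eps,\qquad\cN\big(F(Z)-F(Z')\big)\le C_\Lambda\frac\eta\eps\,\cN(Z-Z').
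\]
By Proposition~\ref{prop:lin}, the solution of $\cL\tilde Z=F(Z)$, $\tilde Z(0)=(w_0,0)$, satisfies
\[
 \cN(\tilde Z)\le\big(C_0+C_\Lambda\sqrt T\,\eta/\eps\big)\eta,
\]
with $C_0$ independent of $\Lambda$. Choose $\Lambda=2C_0$. If $\sqrt T\,\eta/\eps$ is small enough, $Z\mapsto\tilde Z$ is a contraction of the ball. This covers both cases of the statement.
\end{proof}

\subsection{Admissibility and uniqueness}\label{sec:uniq}

In this paragraph, $\eps>0$ is fixed and the constants may depend on it.

Write the above solution as $u^\eps=be^{i\Psi}$, with $\Psi=S_0\phi^\eps/\eps$. By Lemma~\ref{lem:prod}, $b\in L^\infty_TB^\kappa_\eps$. Also, $|\nabla\Psi|\lesssim1+|x|$, and the higher derivatives of $\Psi$ in $x$ are bounded. Given $R\ge1$, choose $j$ such that $R\le2^j<2R$. Then
\[
 \|\chi_R(1-S_j)b\|_{L^2}\le\sum_{l>j}|P_lb|_{2^l}\lesssim1.
\]
If $A$ is large, then $2|\nabla\Psi|\le AR$ on the support of $\chi_R$. By repeated integrations by parts, the Fourier transform of $\chi_Re^{i\Psi}$ is $\cO(R^n|\xi|^{-m})$ for $|\xi|\ge AR$, for every $m$. So $\chi_Re^{i\Psi}$ is the sum of a function with spectrum in $\{|\xi|\le AR\}$ and of a function which is $\cO(1)$ in $L^2$. Since $S_jb$ is bounded, with spectrum in $\{|\xi|\le4R\}$, we obtain \eqref{eq:adm} with the constant $A+5$. Thus $u^\eps$ is admissible.

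Uniqueness is a consequence of the following lemma, in which the sign of $f'$ is irrelevant.

\begin{lemma}\label{lem:uniq}
Let $u,u'$ be admissible solutions of \eqref{eq:gp} on $[0,T]$, and $w=u-u'$. If $w(0)\in L^2$, then $\sup_{[0,T]}\|w(t)\|_{L^2}\le C\|w(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $A$ be such that \eqref{eq:adm} holds for both solutions. Set $w_R=\chi_Rw$, $V_R=\chi_{2R}V$ and $\Pi_R=\chi(D/(AR))$. Since $u$ and $u'$ are bounded,
\[
 \Big(i\eps\p_t+\frac{\eps^2}2\Delta-V_R\Big)w_R=\eps^2\DIV(w\nabla\chi_R)+\cO(|w_{2R}|).
\]
The operator $\Pi_R\DIV$ has norm $\cO(R)$ on $L^2$, and $|\nabla\chi_R|\lesssim1/R$. The commutator $[\Pi_R,V_R]$ has norm $\cO(1)$ on $L^2$, because $\|\nabla V_R\|_{L^\infty}\lesssim R$. The $L^2$ energy estimate for $\Pi_Rw_R$ therefore gives, with $C$ independent of $R\ge1$,
\begin{equation}\label{eq:iter}
 \|w_R(t)\|_{L^2}\le\|w(0)\|_{L^2}+\|(1-\Pi_R)w_R(t)\|_{L^2}+C\int_0^t\|w_{2R}\|_{L^2}dt'.
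\end{equation}
By \eqref{eq:adm}, the sum of the first two terms on the right is at most some constant $C_1$. Iterating $k$ times, and using the boundedness of $w$, we find
\[
 \|w_R(t)\|_{L^2}\le C_1e^{Ct}+C_2\frac{(Ct)^k}{k!}(2^kR)^{n/2}.
\]
Letting $k\to\infty$, then $R\to\infty$, we see that $w(t)$ is bounded in $L^2$. Hence $\|(1-\Pi_R)w_R(t)\|_{L^2}\to0$ as $R\to\infty$, for every $t$. We pass to the limit in \eqref{eq:iter}, and apply Gronwall's lemma.
\end{proof}

\section{Semi-classical analysis}\label{sec:semi}

It remains to prove \eqref{eq:wkb}. Let $\cL^0=\cL^0_{\nabla\phi,\,a,\,f'(|a|^2)}$ be the linearization of \eqref{eq:lim} about $(a,\phi)$. By Proposition~\ref{prop:lin} with $\kappa=s-1$, the system
\begin{equation}\label{eq:corr}
 \cL^0\big(a^{(1)},\phi^{(1)}\big)=\Big(\frac i2\Delta a,0\Big)\quad;\quad\big(a^{(1)},\phi^{(1)}\big)_{|t=0}=(a_1,0)
\end{equation}
has a unique solution $Z^{(1)}\in L^\infty_TE^{s-2}_0$. In particular, $\phi^{(1)}$ belongs to $L^\infty_TB^{s-1}_0$, so it is bounded. For the cubic nonlinearity, this is the corrector of \cite{AC}.

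\begin{proposition}\label{prop:error}
For $\theta$ as in Theorem~\ref{theo:main}, we have on $[0,T]\times\R^n$
\[
 |a^\eps-a|\lesssim\eps^\theta,\qquad\big|\phi^\eps-\phi-\eps\phi^{(1)}\big|\lesssim\eps\big(\eps^\theta+\delta^\eps\big).
\]
\end{proposition}

\begin{proof}
Let $\mu=s-1-2\theta>n/2$, and write $Z^\eps=(\alpha,\varphi)$. By \eqref{eq:diff},
\[
 \|Z^\eps\|_{E^\mu_0}\lesssim\eps^{\min(1,\theta+1/2)}\le\eps^{(1+\theta)/2},\qquad\|\Delta\alpha\|_{\mu-1,0}\lesssim\|\alpha\|_{s-2\theta,0}\lesssim\eps^\theta.
\]
The first of these bounds gives the estimate on $a^\eps-a$. Next,
\[
 \cL^0\big(Z^\eps-\eps Z^{(1)}\big)=\Big(i\frac\eps2\Delta\alpha-\nabla\varphi\cdot\nabla\alpha-\frac\alpha2\Delta\varphi\,,\ V^\sharp-\frac12|\nabla\varphi|^2-Q(a,\alpha)\Big).
\]
By Lemma~\ref{lem:prod}, $B^\mu_0$ is an algebra which acts on $B^{\mu-1}_0$, and \eqref{eq:Q} holds in $B^\mu_0$. So the nonlinear terms are $\cO(\|Z^\eps\|_{E^\mu_0}^2)$ in $E^{\mu-1}_0$. With \eqref{eq:trunc}, the right-hand side is $\cO(\eps^{1+\theta})$ in $E^{\mu-1}_0$, and the initial value is $\cO(\eps^2+\eps\delta^\eps)$ in the same space. Proposition~\ref{prop:lin}, with $\kappa=s-1$ and $r=\mu-1$, gives the desired bound for $\varphi-\eps\phi^{(1)}$ in $B^\mu_0\subset L^\infty$.
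\end{proof}

By Propositions~\ref{prop:high} and~\ref{prop:error},
\[
 \big|u^\eps-ae^{i\phi^{(1)}}e^{i\phi/\eps}\big|\le|w|+|a^\eps-a|+\frac{|a|}\eps\big|\phi^\eps-\phi-\eps\phi^{(1)}\big|\lesssim\eps^\theta+\delta^\eps.
\]
Theorems~\ref{theo:d} and~\ref{theo:main} are proved.

\begin{remark}\label{rem:smooth}
Suppose that the assumptions hold for every $s$. By \eqref{eq:emb}, the data and the potential then satisfy the hypotheses of Proposition~\ref{prop:gren} without truncation. The proof of Proposition~\ref{prop:low}, for one value of $s$ and with $S_J$ omitted, gives a solution of \eqref{eq:gren} on $[0,T]$, for $\eps$ or $T$ small enough. Solutions of \eqref{eq:gren} with $N$ bounded are unique: as in \eqref{eq:mid}, their difference solves $\cL^\eps_{v,b,\gamma}Z=0$. Proposition~\ref{prop:gren} then shows that $N$ is bounded on $[0,T]$ for every $s$. By \S\ref{sec:uniq}, the associated wave function is $u^\eps$. So $u^\eps$ is smooth in $x$, and smooth in $(t,x)$ if $V$ is.
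\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cq}]
For any compact interval $I'\subset I$, there is a smooth function $\tilde f$, equal to $f$ on $I'$, with $\tilde f'>0$ on $[0,\infty[$. First, let $I'$ be a neighborhood in $[0,\infty[$ of the closure of the range of $|a_0|^2$, and solve \eqref{eq:lim} with $\tilde f$. Since $D_t|a|^2=-|a|^2\Delta\phi$ is bounded, $|a|^2$ stays in $I'$ for a short time. This proves the first assertion. Given $T$ as in the statement, let now $I'$ be a neighborhood of the closure of the range of $|a|^2$ on $[0,T]\times\R^n$, and apply Theorem~\ref{theo:main} to $\tilde f$. By \eqref{eq:wkb}, $|u^\eps|^2$ takes its values in $I'$ for $\eps$ small, so $u^\eps$ solves the original equation. Uniqueness follows from Lemma~\ref{lem:uniq}.
\end{proof}

\section{On the optimality of the assumptions}\label{sec:sharp}

In this section, $f(\rho)=\rho-1$ and $V=\phi_0=0$.

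\subsection{Regularity: proof of Theorem~\ref{theo:sharp}~(1)}

In the time variable $\tau=\eps t$, the equation reads
\begin{equation}\label{eq:tau}
 i\p_\tau u+\tfrac12\Delta u=\eps^{-2}(|u|^2-1)u.
\end{equation}
Let $\mathcal A\subset L^\infty$ be the algebra of the functions $c+g$, with $c\in\CC$ and $\hat g\in L^1$, normed by $|c|+(2\pi)^{-n}\|\hat g\|_{L^1}$. The group $e^{i\tau\Delta/2}$ is isometric on $\mathcal A$.

\begin{lemma}\label{lem:chirp}
For all $\tau,M>0$, there exists $g\in C_c^\infty(\R^n)$, arbitrarily small in $C_b^n\cap H^{n/2}$ and supported arbitrarily far from the origin, such that
\[
 \|g\|_{\mathcal A}\le2M,\qquad\big|(e^{i\tau\Delta/2}g)(0)\big|=M.
\]
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\{1<|x|<2\})$, with $h\ge0$ and $\int h=1$. Set
\[
 g=\frac ML\sum_{j=L+1}^{2L}h_j,\qquad h_j(x)=(2\pi\tau)^{n/2}e^{-i|x|^2/(2\tau)}2^{-jn}h(2^{-j}x).
\]
The formula for the Schr\"odinger kernel gives $(e^{i\tau\Delta/2}h_j)(0)=e^{-in\pi/4}$. Completing the square in the Fourier integral, and rescaling, we also find
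\[
 \|h_j\|_{\mathcal A}=\big\|e^{-i4^{-j}\tau\Delta/2}h\big\|_{L^1}\to1\quad\text{as }j\to\infty.
\]
So the two displayed properties hold for $L$ large. On the support of $h_j$, each derivative costs a factor $\cO_\tau(2^j)$. Hence
\[
 \|h_j\|_{C_b^n}\le C_\tau,\qquad\|h_j\|_{L^2}\le C_\tau2^{-jn/2},\qquad\|h_j\|_{H^n}\le C_\tau2^{jn/2}.
\]
The supports are disjoint, so $\|g\|_{C^n_b}=\cO(1/L)$. For $j\le l$, the scalar product of $h_j$ and $h_l$ in $H^{n/2}$ is at most $\|h_j\|_{H^n}\|h_l\|_{L^2}\le C_\tau^22^{(j-l)n/2}$ in modulus, so $\|g\|_{H^{n/2}}=\cO(L^{-1/2})$. It remains to take $L$ large.
\end{proof}

Let $\nu\in]0,1]$ and $\tau_k=8^{-4k}$. We choose $g_1,g_2,\dots$ inductively, by Lemma~\ref{lem:chirp} with $(\tau,M)=(\tau_k,8^k)$, and with $g_k$ supported in $\{|x|\ge k\}$. Let $G_k=1+g_1+\dots+g_k$. Then $\|G_{k-1}\|_{\mathcal A}\le\frac278^k$, so there is a ball $\Omega_k$, centered at the origin, on which
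\[
 \big|e^{i\tau_k\Delta/2}G_k\big|\ge8^k/2.
\]
At each step, we require
\[
 \|g_k\|_{C^n_b}+\|g_k\|_{H^{n/2}}\le2^{-k}\min\big(\nu,|\Omega_1|^{1/2},\dots,|\Omega_{k-1}|^{1/2}\big).
\]
The function $a_0=1+\sum_kg_k$ is smooth, $a_0-1$ has norm at most $\nu$ in $C^n_b\cap H^{n/2}$, and $\|a_0-G_k\|_{L^2}\le|\Omega_k|^{1/2}$.

Fix $\eps\in]0,1]$. Suppose that $u$ is an admissible solution on some interval $[0,T]$, with $u(0)=a_0$, and view it as a solution of \eqref{eq:tau}. We have $\|G_k\|_{\mathcal A}\le3\cdot8^k$ and $\eps^{-2}\tau_k8^{3k}\to0$. For $k$ large, Picard iteration in $1+(\mathcal A\cap L^2)$ therefore gives a solution $u_k$ of \eqref{eq:tau} on $[0,\tau_k]$, with $u_k(0)=G_k$ and
\[
 \big\|u_k(\tau)-e^{i\tau\Delta/2}G_k\big\|_{\mathcal A}\le1.
\]
It is admissible, since $u_k-1$ is bounded in $L^2$. By Lemma~\ref{lem:uniq}, $u-u_k$ is bounded in $L^2$ on $[0,\tau_k]$. We may then use Duhamel's formula in $L^2$ and Gronwall's lemma, to get for $k$ large
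\[
 \|(u-u_k)(\tau_k)\|_{L^2}\le\exp\Big(C\eps^{-2}\tau_k\big(\|u\|_{L^\infty}^2+8^{2k}\big)\Big)\|a_0-G_k\|_{L^2}\le2|\Omega_k|^{1/2}.
\]
Since $|u_k(\tau_k)|\ge8^k/2-1$ on $\Omega_k$, we infer $\|u(\tau_k)\|_{L^\infty}\ge8^k/2-3$ for all large $k$. This contradicts the boundedness of $u$.\qed

\begin{remark}\label{rem:d}
The function $g=a_0-1$ satisfies
\[
 |P_jg|_R\lesssim\min\big(2^{-jn/2},R^{n/2}2^{-jn}\big)\le R^{d/2}2^{-j(n+d)/2}.
\]
So $a_0\in Y_d^{(n+d)/2}$ for every $d\in[0,n]$, and the condition $s>(n+d)/2$ in Theorem~\ref{theo:d} is necessary. The condition $s>n/2+1$ is necessary for Lemma~\ref{lem:euler}, because $H^{n/2+1}\subset Y_d^{n/2+1}$ contains functions which are not Lipschitz.
\end{remark}

\subsection{Boundedness: proof of Theorem~\ref{theo:sharp}~(2)}

Where the amplitude is large, sound travels fast, and a small converging wave can focus in a very short time. For a constant $c\ge1$, and $a=c+\alpha$ real-valued, the pair $W=(\alpha,v)$, $v=\nabla\phi$, solves
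\[
 \p_tW+c\Big(\frac12\DIV v,\,2\nabla\alpha\Big)+v\cdot\nabla W+\alpha\Big(\frac12\DIV v,\,2\nabla\alpha\Big)=0.
\]
Fix an integer $m>n/2+2$. The operator in factor of $c$ is skew-symmetric for the norm $(\|\alpha\|_{H^m}^2+\frac14\|v\|_{H^m}^2)^{1/2}$. As in the theory of the incompressible limit \cite[Chapter~2]{Majda}, the existence time and the $H^m$ bounds depend only on $\|W(0)\|_{H^m}$, and not on $c$.

Let $h\in C_c^\infty(B(0,1);\R)$ with $|\nabla h(0)|=2$, and let $k\ge1$. The quadratic terms are bounded in $H^{m-1}\subset W^{1,\infty}$. By Duhamel's formula, there is $t_k\in]0,1/k]$, independent of $c$, with the following property. If $v(0)=0$ and $\|\alpha(0)\|_{H^m}\le k\|h\|_{H^m}$, then the solution exists on $[0,t_k]$, and
\[
 \big\|\nabla\big(\alpha(t_k)-\cos(ct_k|D|)\alpha(0)\big)\big\|_{L^\infty}\le1.
\]
Take $c=c_k$, to be chosen, and $\alpha(0)=\alpha_k:=k\cos(c_kt_k|D|)h$. This function is supported in $B(0,1+c_k)$, and
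\[
 \cos(c_kt_k|D|)\alpha_k=\frac k2h+\frac k2\cos(2c_kt_k|D|)h.
\]
Since $n\ge2$, the free wave $\cos(t|D|)h$ and all its derivatives tend to zero uniformly as $t\to\infty$. We choose $c_k$ so large that $\|\alpha_k\|_{C_b^k}\le1$, and that the gradient of the last term above is bounded by $1$. Then $|\nabla\alpha(t_k,0)|\ge k-2$.

By finite speed of propagation for symmetric hyperbolic systems, there exists $L_k\ge1+c_k$ such that any locally Lipschitz solution with the same data on $B(0,L_k)$ coincides with this one on $[0,t_k]\times B(0,1)$. Choose points $y_k$ such that the balls $B(y_k,2L_k)$ are disjoint, with $\omega\ge1+c_k$ on the $k$-th ball, and set
\[
 a_0=\sum_{k\ge1}\big(c_k\chi_{L_k}+\alpha_k\big)(\cdot-y_k).
\]
Then $|a_0|\le\omega$ and $\nabla a_0\in C_b^\infty$. A locally Lipschitz solution of \eqref{eq:lim} on $[0,T]$ must satisfy $\|\nabla a(t_k)\|_{L^\infty}\ge k-2$ whenever $t_k\le T$. Hence $\nabla a$ is not bounded.\qed

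\end{document}
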